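# The core and the gauge action of a rational or self-similar map: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the gauge action on a Kajiwara–Watatani algebra remembers of the underlying dynamics. The results cover every rational map on its Julia set, and self-similar maps with finitely many branch points, none periodic. The core is an A𝕋 algebra of real rank zero, and its ordered K-theory with the canonical endomorphism classifies the gauge action up to conjugacy. For rational maps without Herman rings, this invariant amounts to the degree, the periods of the Fatou cycles, and the numbers of iterated preimages of the critical points in the Julia set.

## 1. Introduction

A *system* is a map $h:K\to K$ of degree $d\ge2$, with multiplicities $\nu(x)$, of one of two kinds.

* **Rational.** Here $h$ is a rational map, $K$ is its Julia set, and $\nu$ is the local degree.
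* **Self-similar.** Here $K=\bigcup_{j=1}^d\varphi_j(K)$ for contractions $\varphi_j$ of a compact metric space, $h$ is continuous with $h\varphi_j=\mathrm{id}$, and $\nu(x)=\#\{j:\varphi_j(hx)=x\}$. We require $\{\nu>1\}$ to be finite and to contain no periodic point. This is weaker than Assumption A of [KW3].

Put $C=\{x\in K:\nu(x)>1\}$ and $b_n(c)=\#h^{-n}(c)$.

The Kajiwara–Watatani algebra $O$ [KW1, KW2] is the Cuntz–Pimsner algebra of the correspondence $C(K)$, with left action by multiplication, right action through $h$, and inner product
$$\langle\xi,\eta\rangle(y)=\sum_{hx=y}\nu(x)\overline{\xi(x)}\eta(x).$$
The *core* $F$ is the fixed-point algebra of the gauge action of $\mathbb T$.

The constant function $d^{-1/2}$ gives an isometry $S\in O$ of degree one. The endomorphism $\alpha(a)=SaS^*$ of $F$ induces an endomorphism $t$ of $K_*(F)$. Any other isometry of degree one induces the same map. Hence
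$$\mathcal D(h)=\big(K_0(F),\,K_0(F)^+,\,[1],\,K_1(F),\,t\big)$$
is a conjugacy invariant of the gauge action.

### Previous results

Kajiwara and Watatani [KW3] proposed studying the dynamics through the core.

* For self-similar maps, they found the traces [KW3] and ideals [KW5] of the core. They introduced $(K_0(F),t)$ as an analogue of Krieger's dimension group and computed it for the tent map [KW6].
* For rational maps acting on the whole sphere, the gauge action determines the degree and the number of critical points [IKW], and also the sequences $b_n(c)$ [KW4].
* Hume [H] computed $K_*(O)$ for all rational maps. This classifies $O$ without its gauge action. He also showed that the periods of the Fatou cycles are invariants of topological conjugacy on the Julia set.
* Nekrashevych [N] studies reconstruction of the Julia set from a different construction, the algebra of the iterated monodromy group. We make no claim about that construction.

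The general classification theorems for automorphisms known to me assume either the Rokhlin property or simplicity; see [EK, BK, Li2] and, for group actions, [X]. When $C\ne\emptyset$, the core is residually finite-dimensional, so it is neither simple nor $\mathcal Z$-stable.

### New results

Let $\Pi$ be the list of periods of the cycles of Fatou components. For a self-similar map put $\Pi=\{1\}$. Let $|\Pi|$ be the sum of the periods.

**Theorem A.** *The core of every system is an A𝕋 algebra of real rank zero. It is AF if and only if $|\Pi|\le1$. Its proper quotients are finite-dimensional. Its extreme tracial states are one faithful trace $\tau$ and the normalized traces of irreducible representations $\pi_{c,n}$ of dimension $b_n(c)$, for $c\in C$ and $n\geq0$.*

In particular, the core is AF for every self-similar map, and whenever the Julia set is the whole sphere.

**Theorem B.** *For any two systems, every isomorphism $\mathcal D(h')\to\mathcal D(h)$ is induced by a gauge-equivariant isomorphism $O'\to O$.*

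**Theorem C.** *Consider two systems without Herman rings.*

1. *Their gauge actions are conjugate if and only if they have the same $d$, the same $\Pi$, and the same multiset of sequences $\{(b_n(c))_{n\ge0}:c\in C\}$.*
2. *Their cores are isomorphic if and only if they have the same prime divisors of $d$, the same $|\Pi|$, and the same multiset of numbers $\{b_n(c):c\in C,\ n\ge0\}$.*

No hyperbolicity, postcritical finiteness or local connectivity is assumed. Here are two special cases of Theorem C.

* For the self-similar maps of [KW3], $b_n(c)=d^n$. Thus the pair $(d,\#C)$ is a complete invariant of the gauge action.
* For $z^2+c$, a complete invariant consists of whether $0$ lies in the Julia set, and the period of the bounded Fatou cycle if there is one. So the tent map, $z^2+i$ and all quadratic Cremer polynomials have conjugate gauge actions. So do the rabbit and the airplane.

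### Tools

Besides standard K-theory and complex dynamics [Mi], we use the following results.

**(R1)** [GJLP] An AH algebra with spectra of bounded dimension, real rank zero and torsion-free K-theory is A𝕋.

**(R2)** [E] For unital A𝕋 algebras of real rank zero, every graded isomorphism of K-theory preserving $[1]$ and the set
$$\{([p],[u+1-p]):p\in A\text{ a projection},\ u\in U(pAp)\}$$
is induced by an isomorphism. An automorphism acting trivially on K-theory is approximately inner. Such an algebra is AF exactly when $K_1=0$.

**(R3)** [BP, Li1] In an algebra of real rank zero, hereditary subalgebras have approximate units of projections. Every unitary connected to $1$ is a limit of unitaries with finite spectrum.

**(R4)** [D] Let $X$ be compact metrizable, and let $\phi,\psi:C(X)\to B$ be unital homomorphisms with the same KK-class. On any finite set and within any tolerance, $\phi$ and $\psi$ become unitarily equivalent after the same finite sum of point evaluations $f\mapsto f(x)1_B$ is added to both.

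Several ideas are borrowed. Section 4 follows the pattern of the Elliott–Gong decomposition theorem and of Lin's tracial approximation. Bott obstructions are used as in [BEEK]. Lemma 6.2 is the Herman–Ocneanu–Kishimoto tower argument. Lemma 6.4 is a non-simple, equivariant form of property (SI) of Matui and Sato [MS]. The comparison of cycles of lengths $k$ and $k+1$ is Kishimoto's device.

## 2. The finite cores

Put $Lf(y)=d^{-1}\sum_{hx=y}\nu(x)f(x)$. Every system has the following properties.

* $L$ preserves $C(K)$, and $L^nf\to\mu(f)$ uniformly for a probability measure $\mu$ of full support. This is [Ly] for rational maps, and follows from contraction for self-similar maps.
* $C$ is finite and contains no periodic point.
* Either $K=\hat{\mathbb C}$ or $\dim K\le1$. Indeed, a proper Julia set has empty interior. In the self-similar case, the cells $\varphi_{j_1}\cdots\varphi_{j_n}(K)$ are small and meet pairwise in finite sets.

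An orbit visits each point of $C$ at most once. So the multiplicities of all iterates are at most $\kappa=\prod_{c\in C}\nu(c)$, and
$$d^n/\kappa\le\#h^{-n}(y)\le d^n.\tag{1}$$
The measure $\mu$ is invariant and mixing. It has no atoms, since $\mu=\mu\circ L^n$ gives $\mu\{x\}\le\kappa d^{-n}$. Hence the periodic points form a null set.

The algebra $O$ is generated by $C(K)$ and $S$, with $Sf=(f\circ h)S$ and $S^*fS=Lf$. Put
$$E_n=C(K)S^n,\qquad \mathcal K_n=\overline{\operatorname{span}}\,E_nE_n^*,\qquad F_n=\mathcal K_0+\dots+\mathcal K_n.$$
The Hilbert $C(K)$-module $E_n$ has as fibre $E_n(y)$ the functions on $h^{-n}(y)$. For $m\ge n$, the algebra $F_n$ acts diagonally on
$$E_m(y)=\bigoplus_{h^{m-n}x=y}E_n(x).\tag{2}$$

The functions acting compactly on $E_1$ are exactly those in $C_0(K\setminus C)$. These act compactly because $h$ is locally injective off $C$. Conversely, if $f\geq0$ acts compactly, its fibre trace $\sum_{hx=y}f(x)$ is continuous in $y$. It then equals $dLf$ everywhere, which forces $f|_C=0$.

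By [P], $F=\overline{\bigcup F_n}$, the algebra $F_n$ acts faithfully on $E_n$, and
$$F_n\cap\mathcal K_{n+1}=\mathcal K\big(E_nC_0(K\setminus C)\big).$$
For $c\in C$, the Fock representation on $\bigoplus_nE_n(c)$ factors through $O$. Its summands give representations $\pi_{c,n}$ of $F$. Induction on $n$ gives
$$F_n/\mathcal K_n\cong D_n:=\bigoplus_{c\in C,\ k<n}B(E_k(c)).\tag{3}$$

The central embedding $f\mapsto f\circ h^n$ makes $F_n$ a $C(K)$-algebra. By (3), its fibres are
$$F_n(y)=B(E_n(y))\oplus\bigoplus_{c\in C,\ k<n,\ h^{n-k}c=y}B(E_k(c)).\tag{4}$$
We call the first summand the *main block*. Off the finite set $Y_n=\bigcup_{j=1}^nh^j(C)$, the module $E_n$ is a vector bundle of rank $d^n$, and $F_n$ is its endomorphism bundle. Since finite-dimensional algebras are semiprojective, every fibre $F_n(y)$ lifts unitally to a neighbourhood of $y$.

For $y\notin Y_n$, let $\mathrm{Tr}_n(a)(y)$ be the trace of $a$ on $E_n(y)$. By (2),
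$$\mathrm{Tr}_n(fS^kS^{*k}g)=d^{n-k}L^n(fg).$$
So $\mathrm{Tr}_n$ extends to a $C(K)$-linear trace $F_n\to C(K)$. On each fibre it is integer-valued on projections, by local lifting, and it is the usual trace on the main block. We call $\mathrm{Tr}_n(p)$ the *rank* of a projection $p$. On $F_n$ we have
$$\mathrm{Tr}_{n+1}=dL\circ\mathrm{Tr}_n,\qquad \mathrm{Tr}_{n+1}\circ\alpha=\mathrm{Tr}_n.\tag{5}$$

Thus $\tau=d^{-n}\mu\circ\mathrm{Tr}_n$ defines a tracial state on $F$ with $\tau\alpha=\tau/d$. It is faithful on each $F_n$, and hence on $F$.

**Lemma 2.1.** *Let $a\in F_n$. As $m\to\infty$, uniformly in $y$, both $d^{-m}\mathrm{Tr}_m(a)(y)$ and the normalized trace of $a$ on $E_m(y)$ tend to $\tau(a)$. The norm of $a$ on $E_m(y)$ tends uniformly to $\|a\|$.*

*Proof.* The first limit follows from (5). Fix $l$ with $\|d^{-l}\mathrm{Tr}_l(a)-\tau(a)\|<\varepsilon$, and decompose $E_m(y)$ into spaces $E_l(x)$. On all but at most $\#Y_l$ of them, the normalized trace of $a$ is within $\varepsilon$ of $\tau(a)$. By (1), the exceptions are negligible as $m\to\infty$. For the norm, apply the second limit to functions of $a^*a$ and use faithfulness of $\tau$. ∎

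Let $\tau_{c,n}$ be the normalized trace of $\pi_{c,n}$. Then $\tau_{c,n}\to\tau$, so $\mathcal T=\{\tau\}\cup\{\tau_{c,n}\}$ is compact.

**Lemma 2.2.** *Every proper quotient of $F$ is a quotient of some $D_m$. On the common kernel of finitely many $\pi_{c,n}$, all the other members of $\mathcal T$ have norm one.*

*Proof.* A nonzero ideal meets some $F_n$. By Lemma 2.1 it acts nontrivially on every $E_m(y)$ for all large $m$, so it contains these $\mathcal K_m$. This proves the first statement.

The $\pi_{c,n}$ are inequivalent and irreducible by (3), which proves the second statement for the $\tau_{c,n}$. For large $m$, the kernel contains $f\circ h^m$ for all $f\in C_0(K\setminus Y_m)$. Since $\mu(Y_m)=0$, the statement holds for $\tau$ too. ∎

**Lemma 2.3.** *Let $A=M_k(F_n)$.*

(a) *Let $0\le r\le kd^n$ be an integer. Any projections $p_y\in A(y)$ of rank $r$, for $y\in Y_n$, extend to a projection of constant rank $r$ in $A$.*

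(b) *Let $p\in A$ be a projection and let $g\in A_+$. Suppose $p(y)\precsim g(y)$ on $Y_n$, and $\operatorname{rank}p(y)<\operatorname{rank}g(y)$ off $Y_n$. Then $p$ is equivalent to a projection in $\overline{gAg}$.*

*Proof.* (a) Lift the $p_y$ to disjoint closed neighbourhoods. It remains to extend a section of a Grassmann bundle. This can be done chart by chart, since complex Grassmannians are connected, simply connected manifolds and $\dim K\le2$.

(b) For closed $Z\subset K$, let $W_Z$ be the set of $x\in\overline{gA}\,p$ such that $x^*x$ is invertible in $pAp|_Z$. This set is open. It is nonempty for some closed neighbourhood $Z$ of $Y_n$.

It is dense when $Z$ is a small closed neighbourhood of a point outside $Y_n$. To see this, choose over $Z$ an orthonormal frame of $r$ sections for the range of $p$, and $r+1$ orthonormal sections in the range of $g$. The corresponding $(r+1)\times r$ block of $x$ can be perturbed freely. The non-injective matrices have real codimension $4>\dim Z$, so they can be avoided.

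Intersecting finitely many of these sets gives $x\in W_K$. The partial isometry $x(x^*x)^{-1/2}$ gives the equivalence. ∎

Let $r_{c,n}:K_0(F)\to\mathbb Z$ be the rank in $\pi_{c,n}$. Then
$$r_{c,n+1}\circ t=r_{c,n},\qquad r_{c,0}\circ t=0.\tag{6}$$

**Corollary 2.4.** *A nonzero $x\in K_0(F)$ is positive if and only if $\tau(x)>0$ and $r_{c,n}(x)\ge0$ for all $c,n$.*

*Proof.* Necessity is clear. For sufficiency, write $x=[q]-[p]$ over some $F_n$. For large $m$, Lemma 2.1 shows that $q$ has larger rank than $p$ in every main block of $F_m$. The hypothesis handles the other blocks in (4). Apply Lemma 2.3(b). ∎

Define a seminorm on $K_0(F)$ by $\|x\|=\sup_{\sigma\in\mathcal T}|\sigma(x)|$. By (1) and (6),
$$\|t^kx\|\le\kappa d^{-k}\|x\|.\tag{7}$$
Moreover, for every nonzero projection $p\in F$,
$$-[p]\le x\le[p]\quad\text{whenever }\|x\|\text{ is small enough}.\tag{8}$$
Indeed, $\tau_{c,n}(p)>\tau(p)/2$ with finitely many exceptions. At those exceptions, a small enough $x$ has $r_{c,n}(x)=0$.

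## 3. The invariant

Define a $\mathbb Z[t]$-module
$$G=\{(\theta,r)\in\mathbb Z[1/d]\times\mathbb Z^{C\times\mathbb N}:\ r_{c,n}=\theta\, b_n(c)\text{ for all large }n\},$$
where $\mathbb N=\{0,1,\dots\}$. The variable $t$ divides $\theta$ by $d$ and shifts $r$ as in (6). This is well defined because $b_{n+1}(c)=d\,b_n(c)$ for large $n$. The unit is $(1,b)$. The nonzero positive elements are those with $\theta>0$ and $r\ge0$.

**Proposition 3.1.**

(a) *$K_*(F)$ is torsion-free, and $K_0(F)$ is finitely generated over $\mathbb Z[t]$.*

(b) *For a self-similar map, $K_1(F)=0$. For a rational map, $K_1(F)$ is the group of integer combinations of periodic Fatou components with coefficient sum zero, and $t^{-1}$ acts by the permutation induced by $h$.*

(c) *Suppose there are no Herman rings. If $\dim K\le1$, then $K_0(F)\cong G$ as an ordered module with unit. If $K=\hat{\mathbb C}$, then $K_0(F)\cong G\oplus\mathbb Z$. In that case $t=1$ on $\mathbb Z$, the unit lies in $G$, and a nonzero element is positive exactly when its $G$-component is nonzero and positive.*

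*Proof.* By Lemma 2.3(a), $K_0(F_n)\to K_0(D_n)$ is onto. Since $\mathcal K_n$ is Morita equivalent to $C(K)$, we obtain $K_1(F_n)=K^1(K)=[K,\mathbb T]$ and a surjection
$$(\mathrm{Tr}_n,r):K_0(F_n)\to C(K,\mathbb Z)\oplus\mathbb Z^{C\times[0,n)}.\tag{9}$$
Its kernel is zero if $\dim K\le1$. On the sphere, the kernel is infinite cyclic, generated by the Bott class $\beta_n$. All these groups are torsion-free.

The map $S:E_n\to E_{n+1}$ is an isometry of modules. So $t$, from stage $n$ to stage $n+1$, is the identity on $K^*(K)$.

*The odd group.* The isomorphism $K_1(F_n)\to[K,\mathbb T]$ is the fibrewise determinant. This extends continuously over $Y_n$, because unitaries are locally exponentials and $\mathrm{Tr}_n$ is continuous. By (2), the connecting map sends $u$ to the function $y\mapsto\prod_{hx=y}u(x)^{\nu(x)}$.

For a self-similar map, a high iterate of this map sends $u$ to a product of nearly constant functions. So the limit is zero.

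For a rational map with $K\ne\hat{\mathbb C}$, Alexander duality identifies $[K,\mathbb T]$ with the combinations of Fatou components having coefficient sum zero. A rational function without zeros or poles on $K$ corresponds to its divisor, so the connecting map is push-forward by $h$. Every component is eventually periodic, by Sullivan's theorem, and only finitely many are periodic. This proves (b).

*The Bott class.* Represent $\beta_n$ over a small disc on which $h$ is injective and whose image misses $Y_{n+1}$. Since $h$ preserves orientation, (2) shows that $\beta_n$ maps to $\beta_{n+1}$. This gives $\beta\in K_0(F)$ with $t\beta=\beta$. Put $\beta=0$ if $\dim K\le1$.

*Classes of rank zero.* Suppose $\mathrm{Tr}_n(x)=0$. For $m\ge n$, evaluate $\mathrm{Tr}_m(x)=0$ at $c\in C$. By (4), this expresses $r_{c,m}(x)$ as an integer combination of the $r_{c',m-j}(x)$ with $c'\in C$, $j\geq1$ and $h^jc'=c$. There are finitely many such connections, and they form no cycle. Hence $r(x)$ has finite support.

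The same recursion and (9), at a large stage, show that every finitely supported $r$ occurs. Thus there is an exact sequence of modules
$$0\to\mathbb Z[t]^C\to K_0(F)/\mathbb Z\beta\to\varinjlim\big(C(K,\mathbb Z),dL\big)\to0.\tag{10}$$

*The last term of (10).* Let $f\in C(K,\mathbb Z)$. For a self-similar map, $(dL)^mf$ is eventually constant, by contraction.

For a rational map, choose a cycle $\Gamma$ in the Fatou set with
$$f(x)-f(x')=\frac1{2\pi i}\int_\Gamma d\log\frac{z-x}{z-x'}\qquad(x,x'\in K).$$
By change of variables, $h_*\Gamma$ represents $dLf$ in the same way. A loop in the Fatou set is eventually mapped into an attracting disc, a petal, a Siegel disc or a Herman ring. So $(dL)^mf$ eventually lies in the group generated by $1$ and the functions given by the core curves of the finitely many periodic Herman rings. The class of $f$ at stage $n$ is $t^{n+m}$ times the class of $(dL)^mf$ at stage $0$. This proves (a).

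Without Herman rings, every class is therefore a multiple of some $t^n[1]$ plus a class of rank zero. So $(\tau,r)$ identifies $K_0(F)/\mathbb Z\beta$ with $G$. Corollary 2.4 gives the order.

It remains to split off $\mathbb Z\beta$ on the sphere, where $C\neq\emptyset$. The module $G$ is generated by $\mathbb Z[t]^C$ and $[1]$, with the single relation
$$(1-dt)[1]=\Big((1-dt)\sum_nb_n(c)t^n\Big)_{c\in C}.$$
Some $c$ has no critical point among its strict iterated preimages, and that coordinate of the right side equals $1$. So $G$ is free over $\mathbb Z[t]$, with $[1]$ in a basis. The required splitting follows. ∎

## 4. Structure of the core

**Proposition 4.1.** *Let $\mathcal G\subset F_n$ be finite and $\varepsilon>0$. There are $m\geq n$ and a homomorphism $\psi:F_n\to F_m$ with finite-dimensional range $D$ such that, with $q=1-\psi(1)$:*

(a) *$\|a\psi(1)-\psi(a)\|<\varepsilon$ and $\|\psi(a)\|>\|a\|-\varepsilon$ for $a\in\mathcal G$;*

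(b) *$q\in\mathcal K_m$, it has constant rank, and $\|[q]\|<\varepsilon$;*

(c) *$q$ is subequivalent to every nonzero projection of $D$;*

(d) *if $K=\hat{\mathbb C}$, some unital homomorphism $F_n\to D\oplus qF_mq$ is within $2\varepsilon$ of the inclusion on $\mathcal G$.*

If $\mathcal G$ is self-adjoint, (a) gives $\|a-\psi(a)-qaq\|<2\varepsilon$.

*Proof.* Cover $K$ by small balls of generic radii and make them disjoint. This gives finitely many disjoint open sets $U_j$, points $x_j$, and unital homomorphisms $\ell_j:F_n(x_j)\to F_n|_{\overline{U_j}}$ with
$$\big\|a|_{\overline{U_j}}-\ell_j(a(x_j))\big\|<\varepsilon\qquad(a\in\mathcal G).$$
The union of the $U_j$ has full measure and contains the countable grand orbit of $C$.

Choose central positive contractions $f_j\in F_n$ with open support $U_j$. Let $\iota$ range over the simple summands $M_{k_\iota}$ of all the $F_n(x_j)$. Let $e^\iota_{ab}$ be the images of their matrix units under $\ell_j$. These act as multipliers of $\overline{f_jF_mf_j}$. Put $g_\iota=f_je^\iota_{11}\in F_n$, and discard those $\iota$ with $g_\iota=0$.

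Let $s_\iota(y)$ be the rank of the support projection of $g_\iota(y)\in F_m(y)$, and put $\delta_\iota=\lim_N\tau(g_\iota^{1/N})$. Then
$$\sum_\iota k_\iota\delta_\iota=1,\qquad \sum_\iota k_\iota s_\iota(y)\le d^m,\qquad \liminf_m\min_y d^{-m}s_\iota(y)\ge\delta_\iota,$$
the last by Lemma 2.1. Hence $d^{-m}s_\iota\to\delta_\iota$ uniformly. With $n_\iota=\min_ys_\iota(y)-1$, we get $s_\iota(y)-n_\iota=o(d^m)$ uniformly.

By Lemma 2.1 and (1), the rank of $g_\iota$ in every main block is at least a fixed positive multiple of $d^m$, for large $m$. So at each $y\in Y_m$ we can reduce the support of $g_\iota(y)$ to rank $n_\iota$ by removing a part of the main block only. Lemma 2.3 now gives a projection $p_\iota\in\overline{g_\iota F_mg_\iota}$ of rank $n_\iota$ whose image in $D_m$ is the whole support of $g_\iota$.

Let $P_j$ be the sum of the projections $e^\iota_{a1}p_\iota e^\iota_{1a}$ belonging to $j$. It commutes with the range of $\ell_j$. Define
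$$\psi(a)=\sum_j\ell_j(a(x_j))P_j.$$
Statement (a) holds because the algebras $\overline{f_jF_mf_j}$ are orthogonal, $\bigcup U_j$ is dense, and each $p_\iota$ is nonzero.

The image of $\sum f_j$ in $D_m$ is invertible, since the $U_j$ cover the grand orbit of $C$. So $q\in\mathcal K_m$. Its rank is $d^m-\sum k_\iota n_\iota=o(d^m)$. Now (b) follows from (1) and (2), and (c) follows from Lemma 2.3(b).

For (d), recall that complex vector bundles over a punctured disc are trivial. Apply this to the ranges of the minimal projections of a local lift of $F_n(y)$. On a small closed disc $\Delta$ about $y$, we get
$$F_n|_\Delta\cong\{a\in C(\Delta,M_{d^n}):a(y)\in A_y\}$$
for a unital subalgebra $A_y\subset M_{d^n}$.

Take for the $U_j$ the open faces of a fine, generically rotated triangulation. Each closed face lies in such a disc and contains at most one point of $Y_n$. Take $x_j\in U_j$ to be that point if there is one, and let $\ell_j$ be the inclusion as constant functions.

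After a small perturbation, $P_j$ is supported over a closed disc $Z_j\subset U_j$ containing $x_j$. Choose a self-map of $\overline{U_j}$ that fixes the boundary and collapses $Z_j$ to $x_j$. Composition with these maps defines a unital endomorphism $\rho$ of $F_n$ within $2\varepsilon$ of the identity on $\mathcal G$. It satisfies $\rho(a)\psi(1)=\psi(a)$ for all $a$, so its range lies in $D\oplus qF_mq$. ∎

**Proof of Theorem A.** Let $a\in F_n$ be self-adjoint and not invertible. Apply Proposition 4.1 to $a$ and $g(a)$, where $g(0)=1$ and $g$ is supported in $(-\varepsilon,\varepsilon)$. Then $\psi(a)$ has an eigenvalue in $(-\varepsilon,\varepsilon)$. Choose $v$ with $v^*v=q$ and $vv^*$ under the corresponding eigenprojection.

The element $qaq+\varepsilon(v+v^*)$ is invertible in the corner given by $q+vv^*$. On the complementary corner, $\psi(a)$ has finite spectrum. So $a$ is within $5\varepsilon$ of an invertible self-adjoint element. Thus $F$ has real rank zero.

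Since $q\in\mathcal K_m$, the algebra $qF_mq$ is the endomorphism algebra of a vector bundle over $K$. On the sphere, (d) and approximate intertwining show that $F$ is AH with spectra of dimension at most two.

If $\dim K\le1$, the bundle is trivial, and $K$ is an inverse limit of finite graphs with surjective bonding maps. So $F$ is locally approximated by sums of matrix algebras over finite graphs. These are semiprojective, so $F$ is an inductive limit of them [Lo].

In both cases (R1) and Proposition 3.1 show that $F$ is A𝕋. The AF criterion follows from (R2) and Proposition 3.1(b).

Suppose a tracial state lay outside the closed convex hull of $\mathcal T$. By Hahn–Banach and real rank zero, it would be negative on a class in $K_0(F)$ that is strictly positive on $\mathcal T$. This contradicts Corollary 2.4. So every tracial state is a countable convex combination of members of $\mathcal T$. Lemma 2.2 shows that the coefficients are unique, and also gives the assertion about quotients. ∎

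In particular, $F$ has stable rank one and cancellation of projections. A nonzero projection $p$ generates an ideal with finite-dimensional quotient, and projections lift from that quotient. Hence
$$K_0(pFp)\to K_0(F)\text{ is injective},\qquad K_1(pFp)\to K_1(F)\text{ is bijective}.\tag{11}$$
Taking $p=SS^*$ shows that $t$ is injective.

## 5. Central sequences

For a C\*-algebra $A$ write $A_\infty=\ell^\infty(A)/c_0(A)$. For an abelian group $M$ write $M_\infty=\prod M/\bigoplus M$. Put
$$\mathcal J=\{(x_i)\in F_\infty:\sup_{\sigma\in\mathcal T}\sigma(x_i^*x_i)\to0\},\qquad Q=F_\infty\cap F',\qquad I=Q\cap\mathcal J.$$

We often use the *diagonal argument*. If every finite subfamily of countably many asymptotic conditions on a sequence can be met within every tolerance, then one sequence meets all of them exactly.

Write $F$ as a unital inductive limit of sums of algebras $M_k(C(\mathbb T))$, and call their images *circle subalgebras*. For one summand, $e_{ab}$ denotes the matrix units, $e=e_{11}$, and $z\in eFe$ is the coordinate unitary, with spectrum $X\subset\mathbb T$. An element $x$ of the corner $e$ commuting with $z$ *amplifies* to $\sum_ae_{a1}xe_{1a}$, which commutes with the circle subalgebra. By the diagonal argument, the constructions below need only be done approximately, in one such corner at a time.

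**Lemma 5.1.** *Let $y\in F_+$ be nonzero and let $P,P'\in\mathcal J$ be projections. There is $s\in\mathcal J$ with $s^*s=P$, $P's=0$ and $ys=\|y\|s$. In particular, for $x\in X$, the last condition can be replaced by $zs=xs$.*

*Proof.* Choose a nonzero projection $p\in F$ with $yp\approx\|y\|p$. By (R3), there is a projection $p'\in p\mathcal Jp$ with $P'(p-p')\approx0$. By (8), $[P_i]+[p_i']\le[p]$ for large $i$. Cancellation gives $P\precsim p-p'$. Now use the diagonal argument. For the last assertion, take for $y$ a positive function of $z$ attaining its maximum only at $x$. ∎

**Lemma 5.2.** *The ideal $I$ has an approximate unit of projections. Every unitary of $Q/I$ has the form $e^{ia}$ with $a=a^*\in Q/I$ and $\|a\|\le\pi$.*

*Proof.* Let $x\in Q$. Apply Proposition 4.1 along an exhausting sequence of finite sets, with tolerances tending to zero. Repeat terms often enough that $x_i$ asymptotically commutes with the unit ball of the resulting algebra $D^{(i)}$. Then $q=(q_i)\in I$, and $x(1-q)$ belongs to
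$$R=\prod R_i\Big/\bigoplus R_i,\qquad R_i=(D^{(i)})'\cap(1-q_i)F(1-q_i).$$
By Proposition 4.1(a), $R\subset Q$. Each $R_i$ is isomorphic to a finite sum of corners of $F$, so $R$ has real rank zero.

If $x\in I$, choose a projection in $R\cap\mathcal J$ that is an approximate unit for $x(1-q)$, and add $q$. This proves the first statement.

Suppose $x$ is unitary modulo $I$. Each $R_i$ has stable rank one, so polar decomposition replaces $x(1-q)$, modulo $I$, by a sequence of unitaries in the $R_i$. By (7), (8) and (11), their $K_1$-classes can be cancelled by unitaries supported on projections of arbitrarily small seminorm. This changes nothing modulo $I$. Now apply (R3). ∎

Write $G_j=K_j(F)$. A unitary $w\in Q$ defines a homomorphism $C(\mathbb T)\otimes F\to F_\infty$. Pairing with the generator of $K_1(C(\mathbb T))$ gives the *Bott map*
$$\mathrm B(w):G_0\to(G_1)_\infty,\qquad \mathrm B(w):G_1\to(G_0)_\infty.$$
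It depends only on $[w]\in K_1(Q)$, and is additive in this class.

The Bott map is computed term by term. Fix a representative of $x\in G_j$ coming from one of the circle algebras. For every sufficiently central unitary $w\in F$, the usual formulas define $\mathrm B(w,x)\in G_{1-j}$. For a projection, this is the class of the compression of $w$. For a unitary, it is the Bott element of the almost commuting pair.

Call a sequence in $G_0$ *null* if its seminorms tend to zero. The values of $\mathrm B(w)$ on $G_1$ are null. Indeed, every limit trace on $F_\infty$ annihilates the image of the Bott class of $C(\mathbb T^2)$.

**Lemma 5.3.** *Let $\eta$ consist of homomorphisms $G_0\to(G_1)_\infty$ and $G_1\to(G_0)_\infty$, the second with null values. Then $\eta=\mathrm B(v)$ for some $v\in U(Q)$.*

*Proof.* It suffices to find a unitary $v\in eF_\infty e$ that commutes with $z$ as nearly as we wish, has $K_1$-class $\eta[e]$, and has Bott element $\eta[z]$ with $z$. We build it on orthogonal pieces supplied by Lemma 5.1, and let it be the identity elsewhere.

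Take $P=(\alpha^i(1))_i\in\mathcal J$, and $s$ with $s^*s=P$ and $zs=xs$ for some $x\in X$. By (11), the corner given by $ss^*$ contains a unitary of class $\eta[e]$. Its Bott element with $z$ is zero.

If $X\ne\mathbb T$, then $[z]=0$ and we are done. Otherwise, use (7) and (8) to write the null sequence $\eta[z]$ as $[P_+]-[P_-]$ with projections $P_\pm\in\mathcal J$. For large $n$, choose $s_l$, for $l\in\mathbb Z/n$, with orthogonal ranges, $s_l^*s_l=P_+$ and $zs_l=e^{2\pi il/n}s_l$.

On their joint range, $z$ and $\sum_l s_{l+1}s_l^*$ are the clock and shift matrices tensored with $P_+$. Their commutator has norm at most $2\pi/n$. The shift has trivial $K_1$-class, and its Bott element with $z$ is $\pm[P_+]$. Inverting the shift reverses the sign. Treat $P_-$ in the same way. ∎

**Lemma 5.4.** *Let $w\in1+I$ be a unitary with $\mathrm B(w)=0$. Then $w=e^{ia}e^{ia'}$ for self-adjoint $a,a'\in I$ of norm at most $\pi$.*

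*Proof.* Approximate solutions suffice. By Lemma 5.2, we may assume that $w=w_0+1-P$, where $P\in I$ is a projection and $w_0\in U(PQP)$. Work in one corner $e$ and put $B=PeF_\infty Pe$.

The map $K_*(B)\to K_*(F)_\infty$ is injective. For $K_0$, this follows from (11) and cancellation. For $K_1$, it follows from (11), stable rank one, and the uniform bound on path lengths given by (R3).

The commuting pairs $(zP,w_0e)$ and $(zP,Pe)$ define two unital homomorphisms $C(X\times\mathbb T)\to B$. They agree on K-theory because $\mathrm B(w)=0$. The K-groups of $X\times\mathbb T$ are free. So, by the UCT, they have the same KK-class as maps into a suitable separable subalgebra of $B$.

By (R4), there are scalar diagonal unitaries $x,\zeta$, with the entries of $x$ in $X$, and a unitary $U\in M_{n+1}(B)$ such that
$$U(zP\oplus x)U^*\approx zP\oplus x,\qquad U(w_0e\oplus\zeta)U^*\approx1\oplus\zeta.$$
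Write $1\oplus\zeta=e^{iH}$ with $H$ real, scalar and diagonal, and $\|H\|\le\pi$. Then
$$w_0e\oplus1\approx e^{iU^*HU}e^{-iH}.$$
Both exponents almost commute with $zP\oplus x$.

By Lemma 5.1, the inclusion of $B$ extends to an embedding of $M_{n+1}(B)$ in $e\mathcal Je$ on whose range $z$ acts as $zP\oplus x$. Transport the exponents by this embedding and amplify. ∎

The next lemma reduces the relevant part of the Bott map to an obstruction with values in one fixed group.

**Lemma 5.5.** *There are an abelian group $\Omega$ and elements $o(w)\in\Omega$, defined for all sufficiently central unitaries $w\in F$, with the following properties.*

(a) *$o(w)$ is an additive function of the values $\mathrm B(w,x)$ on a fixed finite set of classes $x$.*

(b) *For every sequence $(\omega_i)$ in $\Omega$, there is $w\in U(Q)$ with $o(w_i)=\omega_i$ for large $i$.*

(c) *If $w\in U(Q)$ and $o(w_i)=0$ for large $i$, there is $v\in U(Q)$ with $t\,\mathrm B(w)=t\,\mathrm B(v)-\mathrm B(v)\,t$.*

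*Proof.* Write $\partial\eta=t\eta-\eta t$. By Lemma 5.3, it suffices to solve the corresponding problems for homomorphisms. We treat the two components separately and put $\Omega=\Omega_0\oplus\Omega_1$.

*The component on $G_1$.* This group is finitely generated and free. Let $\Omega_1$ be the cokernel of $\partial$ on $\operatorname{Hom}(G_1,G_0)$, and let $o_1(w)$ be the class of $t\,\mathrm B(w,\cdot)$.

Choose $k$ with $t^k=1$ on $G_1$ and $\kappa d^{-k}\le1/2$. Every $\xi$ has the same class as $t\xi t^{-1}$, and hence as $t^{kN}\xi$. By (7), each class has a representative $t\xi'$ with $\xi'$ arbitrarily small. This gives (b).

If $\partial\eta_i$ is null, so is $t^k\eta_i-\eta_it^k=(t^k-1)\eta_i$. By (7), $\eta_i$ is then null. This gives (c).

*The component on $G_0$.* Put $M=(G_1)_\infty$. The exact sequence
$$0\to\mathbb Z[t]\otimes G_0\xrightarrow{\,t\otimes1-1\otimes t\,}\mathbb Z[t]\otimes G_0\to G_0\to0\tag{12}$$
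gives an exact sequence
$$\operatorname{Hom}(G_0,M)\xrightarrow{\partial}\operatorname{Hom}(G_0,M)\xrightarrow{\delta}\operatorname{Ext}^1_{\mathbb Z[t]}(G_0,M)\to\operatorname{Ext}^1_{\mathbb Z}(G_0,M).$$
The last group vanishes, because $G_0$ is torsion-free and $M$ is algebraically compact [Fu, §42].

By Proposition 3.1(a), $G_0$ has a resolution by finitely generated free $\mathbb Z[t]$-modules. Computing with it gives
$$\operatorname{Ext}^1_{\mathbb Z[t]}(G_0,M)=(\Omega_0)_\infty,\qquad \Omega_0:=\operatorname{Ext}^1_{\mathbb Z[t]}(G_0,G_1).$$
A chain map from this resolution to (12) expresses a cocycle for $\delta(\xi)$ additively in finitely many values of $\xi$.

Apply this formula to $t\,\mathrm B(w,\cdot)$. The finitely many cocycle identities hold eventually along every central sequence. They therefore hold for all sufficiently central $w$. This defines $o_0(w)\in\Omega_0$, with $(o_0(w_i))_i=\delta(t\,\mathrm B(w))$. Exactness gives (b) and (c). ∎

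## 6. Vanishing of cocycles

In this section $h'$ and $h$ are two systems, possibly equal, whose cores have been identified with $F$. Suppose that $u\in U(F_\infty)$ and that $T=Su\in O_\infty$ satisfies
$$TaT^*=\alpha'(a)\qquad(a\in F).$$
Put $\lambda(x)=T^*xT$. Since $TT^*\in F$ and $Ta=\alpha'(a)T$, this is a unital endomorphism of $Q$, and $xT=T\lambda(x)$ for $x\in Q$. It preserves $I$, because for $a\geq0$,
$$\tau_{c,n}(S^*aS)\le d\,\tau_{c,n+1}(a),\qquad \tau(S^*aS)\le d\,\tau(a).$$
The identity $T\lambda(v)aT^*=v\alpha'(a)$ gives
$$t\,\mathrm B(\lambda(v))=\mathrm B(v)\,t.\tag{13}$$

**Theorem 6.1.** *If $w\in U(Q)$ and $o(w_i)=0$ for large $i$, then there is $v\in U(Q)$ with $\lambda(v)wv^*=1$. Equivalently, $vTwv^*=T$.*

We first solve this equation modulo $I$, and then inside $I$.

A *$k$-castle* for a unital endomorphism $\lambda$ is a finite family of projections $p_s$, with heights $l_s\in[k,2k]$, such that $\sum_s\sum_{j<l_s}\lambda^j(p_s)=1$. It *commutes* with a set if all the $\lambda^j(p_s)$ with $j\le l_s$ do.

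**Lemma 6.2.** *Let $\Gamma$ be a $\lambda$-invariant group of unitaries in which any two elements are joined by a path of length at most $2\pi$. For $w\in\Gamma$ and $k\ge1$, there are finitely many $v_{l,j}\in\Gamma$ with the following property. For any $k$-castle commuting with $w$ and all $v_{l,j}$ and $\lambda(v_{l,j})$, the unitary*
$$v=\sum_s\sum_{j<l_s}v_{l_s,j}\lambda^j(p_s)$$
*satisfies $\|\lambda(v)w-v\|\le2\pi/k$.*

*Proof.* Put $w^{(j)}=\lambda^{j-1}(w)\cdots\lambda(w)w$ and $w^{(0)}=1$. For $k\le l\le2k$, choose $c_{l,0},\dots,c_{l,l}\in\Gamma$ running from $w^{(2k)}$ to $w^{(2k-l)}$ in steps of size at most $2\pi/k$. Put $v_{l,j}=\lambda^j(c_{l,j})w^{(j)}$. Then
$$v_{l,0}=v_{l,l}=w^{(2k)},\qquad \|\lambda(v_{l,j})w-v_{l,j+1}\|\le2\pi/k.$$
Since $\sum_s\lambda^{l_s}(p_s)=\sum_sp_s$, we obtain
$$\lambda(v)w-v=\sum_s\sum_{j<l_s}\big(\lambda(v_{l_s,j})w-v_{l_s,j+1}\big)\lambda^{j+1}(p_s).$$
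The summands are orthogonal. ∎

**Lemma 6.3.** *For every $k$, the algebra $Q/I$ contains a $k$-castle commuting with any given finite set.*

*Proof.* For finite $\Delta\subset\mathbb N$, take an increasing quasicentral approximate unit $(g_j)$ of the common kernel of the $\pi_{c,n}$ with $n\in\Delta$. By Lemma 2.2 and Dini's theorem, $\sigma(1-g_j)\to0$ uniformly on the other traces in $\mathcal T$.

Consequently, every sequence $\Delta=(\Delta_i)$ of finite sets defines a central projection $y(\Delta)\in Q/I$. Its $i$-th term approximates the scalar $1_{\Delta_i}(n)$ in $\pi_{c,n}$, in normalized 2-norm and uniformly in $c,n$. Define $y$ on cofinite sets by taking complements. If $C=\emptyset$, then $y$ is $0$ on finite sets and $1$ on cofinite sets. These projections respect Boolean operations, and
$$\lambda(y(\Delta))=y\big(\{n\ge0:n+1\in\Delta\}\big).$$

Apply Rokhlin's lemma to the natural extension of $(K,h,\mu)$ and approximate by continuous functions. This gives positive contractions $f_i\in C(K)$ such that $f_i^2-f_i$ and $\sum_{j<k}f_i\circ h^j-1$ tend to zero in $L^2(\mu)$.

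The function $f\circ h^m$ commutes with $F_m$. So if $m_i$ grows fast enough, the elements
$$x_j=(f_i\circ h^{m_i-j})_i\qquad(0\le j\le2k)$$
lie in $Q$ and commute with $u$ and with the given finite set. Then $\lambda(x_j)=x_{j+1}$ for $j<2k$.

Since $\tau_{c,n}\to\tau$, we can choose a sequence $N=(N_i)$ of multiples of $k$ so large that the following holds in $Q/I$. After multiplication by $y([N,\infty))$, the elements $x_0,\dots,x_{k-1}$ are projections with sum $y([N,\infty))$, and $x_{j+k}=x_j$.

Take the following bases:

* $y(\{n<N:n\equiv-1\bmod k\})$, with height $k$;
* $x_0\,y(\{N+l-1\})$, with height $l$, for each $k\le l<2k$;
* $x_0\,y([N+2k-1,\infty))$, with height $k$.

The first tower fills $y([0,N))$. For $n\ge N$ and $j<k$, the part of $x_j$ at index $n$ occurs exactly once in the other towers. It occurs in the last tower if $n+j\ge N+2k-1$. Otherwise it occurs in a middle tower, at level $j$ if $n+j\ge N+k-1$, and at level $j+k$ if not. ∎

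**Lemma 6.4.** *For every projection $P\in I$ and every $N$, there is $s\in I$ with*
$$s^*s=P,\qquad Ps=0,\qquad s^*\lambda^j(s)=0\quad(1\le j\le N).$$

*Proof.* Choose a positive function $f$ of norm one, supported near a non-periodic point of $h'$, with $f\cdot(f\circ h'^j)=0$ for $1\le j\le N$. Put $\phi_m=f\circ h'^m\in F$. Then
$$\phi_mT^j\phi_m=\phi_m\alpha'^j(\phi_m)T^j=0\qquad(1\le j\le N).$$
So the last requirement holds approximately whenever $\phi_ms\approx s$. The sequence $(\phi_m)$ is central. Also $\|a\phi_ma\|\to\|a\|^2$ for $a\in F_+$, by Lemma 2.1 applied at a point where $f=1$.

Work in one corner $e$. Take a finite partition of unity $(\rho_l)$ on $X$, with $\rho_l$ supported within $\varepsilon$ of a point $x_l\in X$. Then take much narrower positive functions $\chi_l$ of norm one around the $x_l$. Finally take $m$ large.

Apply Lemma 5.1 successively to the elements $\chi_l(z)\phi_m\chi_l(z)$, whose norms are nearly one. We obtain $s_l\in e\mathcal Je$ with orthogonal ranges and
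$$s_l^*s_l=Pe,\qquad Ps_l=0,\qquad zs_l\approx x_ls_l,\qquad\phi_ms_l\approx s_l.$$
With the partition fixed, these errors can be made arbitrarily small.

Put $s'=\sum_ls_l\rho_l(z)^{1/2}$. Then $s'^*s'=Pe$ and $Ps'=0$. Moreover,
$$zs'-s'z\approx\sum_ls_l(x_l-z)\rho_l(z)^{1/2},$$
and the right side has norm at most $\varepsilon$. Amplify $s'$ and sum over the summands. Since $\phi_m$ almost commutes with the matrix units, the result $s$ satisfies $\phi_ms\approx s$. The diagonal argument finishes the proof. ∎

**Proof of Theorem 6.1.** We may replace $w$ by any unitary $\lambda(v)wv^*$. By the diagonal argument, it suffices to bring $w$ arbitrarily close to $1$ in this way.

*Step 1: removing the Bott map.* By (13),
$$t\,\mathrm B(\lambda(v)wv^*)=t\,\mathrm B(w)-t\,\mathrm B(v)+\mathrm B(v)\,t.$$
By Lemma 5.5(c) and injectivity of $t$, we may assume $\mathrm B(w)=0$.

*Step 2: solving modulo $I$.* Apply Lemma 6.2 to $\Gamma=U(Q/I)$, as Lemma 5.2 permits. By Lemma 6.3, we may choose the castle to commute also with logarithms of the $v_{l,j}$. The resulting unitary is then an exponential, and it lifts to an exponential $v\in Q$.

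The unitary $\lambda(v)wv^*$ has zero Bott map and is within $2\pi/k$ of $1$ modulo $I$. Lifting its small logarithm shows that it is within $2\pi/k$ of a unitary in $1+I$ with zero Bott map. As $k$ is arbitrary, we may assume that $w$ belongs to
$$\Gamma_0=\{w\in U(Q):w-1\in I,\ \mathrm B(w)=0\}.$$
By (13) and Lemma 5.4, this group satisfies the hypothesis of Lemma 6.2.

*Step 3: solving in matrices over $I$.* Put
$$\zeta=e^{2\pi i/(k+1)},\qquad V'=\operatorname{diag}(\zeta,\dots,\zeta^k),\qquad V=1\oplus V',$$
and let $\Lambda=\operatorname{Ad}V\otimes\lambda$ and $\Lambda'=\operatorname{Ad}V'\otimes\lambda$.

The matrix $V$ is unitarily equivalent to a cyclic shift of length $k+1$. The matrix $V'$ is within $2\pi/k$ of a matrix unitarily equivalent to a cyclic shift of length $k$. Cyclic shifts have towers of scalar projections, which commute with $1\otimes\Gamma_0$.

Lemma 6.2 therefore gives unitaries $v_1\in1+M_{k+1}(I)$ and $v_2\in1+M_k(I)$ with
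$$\|\Lambda(v_1)(1_{k+1}\otimes w)v_1^*-1\|\le2\pi/k,\qquad\|\Lambda'(v_2)(1_k\otimes w)v_2^*-1\|\le6\pi/k.$$
The second inequality says that $\Lambda'(v_2^*)v_2$ is close to $1_k\otimes w$. So $\mathbf v=v_1(1\oplus v_2^*)$ satisfies
$$\|\Lambda(\mathbf v)(w\oplus1_k)\mathbf v^*-1\|\le8\pi/k.\tag{14}$$

*Step 4: returning to $I$.* Let $I_0\subset I$ be a separable $\lambda$-invariant C\*-subalgebra containing $w-1$ and the entries of $\mathbf v-1$. Let $N\to\infty$ through multiples of $k+1$. By Lemma 5.2, choose projections $P_N\in I$ with
$$\max_{j\le N}\|(1-P_N)\lambda^j(x)\|\to0\qquad(x\in I_0).$$
Then the projections $\lambda^j(P_N)$ with $j\le N$ act asymptotically as units on $\lambda^N(x)$, uniformly in $j$.

Take $s$ from Lemma 6.4 for $P_N$. Put $s_0=1$ and
$$s_l=N^{-1/2}\sum_{j<N}\zeta^{-jl}\lambda^j(s)\qquad(1\le l\le k).$$
These are contractions with $\|\lambda(s_l)-\zeta^ls_l\|\le2/\sqrt N$. For $l,l'\ge1$,
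$$s_l^*s_{l'}=N^{-1}\sum_{j<N}\zeta^{j(l-l')}\lambda^j(P_N).$$
We can and do choose $P_N$ so that the maximum above is at most $1/N$ on the first $N$ terms of a dense sequence in $I_0$ and their adjoints. Since $P_Ns=0$, we then also have $\lambda^N(x)s_l\to0$ for $x\in I_0$ and $l\ge1$.

It follows that the maps
$$\Theta_N:M_{k+1}(I_0)\to I,\qquad\Theta_N\big((x_{ll'})\big)=\sum_{l,l'=0}^ks_l\lambda^N(x_{ll'})s_{l'}^*$$
define a homomorphism into $I_\infty$ that intertwines $\Lambda$ with $\lambda$. Extend them unitally, so that $\Theta_N(w\oplus1_k)=\lambda^N(w)$.

By (14), for large $N$ there is a unitary $v\in Q$ near $\Theta_N(\mathbf v)$ with
$$\|\lambda(v)\lambda^N(w)v^*-1\|<9\pi/k.$$
Finally, $\lambda^N(w)=\lambda(w^{(N)})\,w\,(w^{(N)})^*$, in the notation of Lemma 6.2. Since $k$ is arbitrary, the theorem follows. ∎

## 7. Classification

The algebra $O$ is universal for a unital copy of $F$ and an isometry $S$ satisfying $SaS^*=\alpha(a)$. Indeed, $\alpha(F)$ is a corner of $F$, so the universal algebra has a circle action with fixed-point algebra $F$. Its equivariant surjection onto $O$ is therefore injective.

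**Proof of Theorem B.** By (11), the set in (R2) consists of $(0,0)$ and all pairs $(x,y)$ with $0<x\le[1]$. So the given isomorphism of invariants is induced by an isomorphism of cores. Use it to identify both cores with $F$.

By cancellation, we can alter the identification by an inner automorphism so that $\alpha'(1)=\alpha(1)$. The automorphism $\theta=\alpha^{-1}\alpha'$ acts trivially on K-theory, since $t$ is injective. By (R2), there are unitaries $u_i\in F$ with $\operatorname{Ad}u_i\to\theta$.

*Normalizing the $u_i$.* The unitaries $u_i^*u_j$ become central as $i,j\to\infty$. Fix a large $i_0$ and put $\omega_i=o(u_{i_0}^*u_i)$. Additivity gives $o(u_i^*u_j)=\omega_j-\omega_i$ for $i,j\ge i_0$.

By Lemma 5.5(b), there is a central sequence $(w_i)$ with $o(w_i)=\omega_i$ for large $i$. Replacing $u_i$ by $u_iw_i^*$, we obtain
$$o(u_i^*u_j)=0=o(u_iu_j^*)\qquad\text{for all large }i,j.\tag{15}$$
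The second equality follows from the first. Indeed, $u_iu_j^*=u_i(u_j^*u_i)u_i^*$, and conjugation by a sequence implementing $\theta$ does not change Bott maps.

*Constructing homomorphisms.* We claim the following. Given a finite set in $F$ and $\varepsilon>0$, for all large $i,j$ there is $v\in U(F)$ that commutes with the set within $\varepsilon$ and satisfies
$$\|vSu_jv^*-Su_i\|<\varepsilon.$$
If the claim failed along sequences $i_n,j_n\to\infty$, then Theorem 6.1 would fail for $T=(Su_{i_n})$ and $w=(u_{i_n}^*u_{j_n})$.

Hence there are $i_1<i_2<\cdots$ and unitaries $v_n\in F$ with
$$\|v_nSu_{i_{n+1}}v_n^*-Su_{i_n}\|<2^{-n},$$
such that $v_n$ commutes within $2^{-n}$ with the first $n$ terms of a dense sequence in $F$. Put $V_n=v_1\cdots v_{n-1}$. The limits
$$\Phi(a)=\lim_n V_naV_n^*\quad(a\in F),\qquad\Phi(S')=\lim_n V_nSu_{i_n}V_n^*$$
exist and satisfy $\Phi(S')\Phi(a)\Phi(S')^*=\Phi(\alpha'(a))$. They define a unital equivariant homomorphism $\Phi:O'\to O$.

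Symmetrically, there is a unital equivariant homomorphism $\Psi:O\to O'$ with
$$\Psi(a)=\lim_m W_maW_m^*,\qquad\Psi(S)=\lim_m W_mS'u_{j_m}^*W_m^*.$$

*Intertwining.* Take $n$ large and then $m$ much larger. Conjugating $\Psi\Phi$ by $W_m^*\Psi(V_n^*)$ gives a map that nearly fixes a given finite subset of $F$ and sends $S'$ close to $S'u_{j_m}^*u_{i_n}$.

By (15) and Theorem 6.1 with $T=S'$, conjugation by a further almost central unitary brings this element close to $S'$. Thus $\Psi\Phi$ is approximately inner through unitaries of $F$. The same holds for $\Phi\Psi$.

Elliott's intertwining argument [R, Corollary 2.3.4] now gives an isomorphism $O'\to O$ that is a pointwise limit of maps $\operatorname{Ad}z_n\circ\Phi$ with $z_n\in U(F)$. It is equivariant and induces the prescribed map on $K_*(F)$. ∎

**Proof of Theorem C.** For (1), Proposition 3.1 shows that the listed data determine $\mathcal D(h)$. So they suffice, by Theorem B.

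Conversely, a conjugacy restricts to an isomorphism of cores that intertwines $t$. It preserves $\tau$, the only extreme trace not coming from a finite-dimensional representation. So $\tau\circ t=\tau/d$ recovers $d$.

The conjugacy also permutes the finite-dimensional irreducible representations. By (6), their rank functionals form one chain for each $c\in C$. Evaluating that chain at $[1]$ recovers $(b_n(c))_n$.

By Proposition 3.1(c), $\Pi$ is empty exactly when some nonzero element of $K_0(F)$ vanishes on all traces. Otherwise, the characteristic polynomial of $t$ on $K_1(F)$ is
$$(x-1)^{-1}\prod_{p\in\Pi}(x^p-1),$$
and this determines $\Pi$.

For (2), the ordered group with unit $G$ depends only on the ring $\mathbb Z[1/d]$ and the multiset of numbers $b_n(c)$. So the listed data suffice, by Proposition 3.1 and (R2). Conversely, they are recovered from $\tau(K_0(F))=\mathbb Z[1/d]$, the dimensions of the finite-dimensional irreducible representations, the rank of $K_1(F)$, and the subgroup of $K_0(F)$ on which all traces vanish. ∎

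## References

[BEEK] O. Bratteli, G. Elliott, D. Evans, A. Kishimoto, *Homotopy of a pair of approximately commuting unitaries in a simple C\*-algebra*, J. Funct. Anal. 160 (1998).

[BK] O. Bratteli, A. Kishimoto, *Trace scaling automorphisms of certain stable AF algebras II*, arXiv:math/9905007.

[BP] L. Brown, G. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991).

[D] M. Dadarlat, *Approximately unitarily equivalent morphisms and inductive limit C\*-algebras*, K-Theory 9 (1995).

[E] G. Elliott, *On the classification of C\*-algebras of real rank zero*, J. reine angew. Math. 443 (1993).

[EK] D. Evans, A. Kishimoto, *Trace scaling automorphisms of certain stable AF algebras*, arXiv:funct-an/9602008.

[Fu] L. Fuchs, *Infinite Abelian Groups I*, Academic Press, 1970.

[GJLP] G. Gong, C. Jiang, L. Li, C. Pasnicu, *A𝕋 structure of AH algebras with the ideal property and torsion free K-theory*, J. Funct. Anal. 258 (2010).

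[H] J. Hume, *The K-theory of the C\*-algebras associated to rational functions*, arXiv:2307.13420.

[IKW] M. Izumi, T. Kajiwara, Y. Watatani, *KMS states and branched points*, arXiv:math/0603592.

[KW1] T. Kajiwara, Y. Watatani, *C\*-algebras associated with complex dynamical systems*, arXiv:math/0309293.

[KW2] T. Kajiwara, Y. Watatani, *C\*-algebras associated with self-similar sets*, J. Operator Theory 56 (2006).

[KW3] T. Kajiwara, Y. Watatani, *Traces on cores of C\*-algebras associated with self-similar maps*, arXiv:1204.5836.

[KW4] T. Kajiwara, Y. Watatani, *C\*-algebras associated with complex dynamical systems and backward orbit structure*, arXiv:1209.0850.

[KW5] T. Kajiwara, Y. Watatani, *Ideals of the core of C\*-algebras associated with self-similar maps*, arXiv:1306.1878.

[KW6] T. Kajiwara, Y. Watatani, *Dimension groups for self-similar maps and matrix representations of the core of the associated C\*-algebras*, arXiv:1803.08733.

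[Li1] H. Lin, *Exponential rank of C\*-algebras with real rank zero and the Brown–Pedersen conjectures*, J. Funct. Anal. 114 (1993).

[Li2] H. Lin, *Kishimoto's conjugacy theorems in simple C\*-algebras of tracial rank one*, arXiv:1305.4994.

[Lo] T. Loring, *Lifting Solutions to Perturbing Problems in C\*-Algebras*, AMS, 1997.

[Ly] M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergodic Theory Dynam. Systems 3 (1983).

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton, 2006.

[MS] H. Matui, Y. Sato, *Strict comparison and 𝒵-absorption of nuclear C\*-algebras*, Acta Math. 209 (2012).

[N] V. Nekrashevych, *C\*-algebras and self-similar groups*, J. reine angew. Math. 630 (2009).

[P] M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by ℤ*, Fields Inst. Commun. 12 (1997).

[R] M. Rørdam, *Classification of Nuclear, Simple C\*-Algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.

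[X] *A classification theorem for amenable, strongly outer actions*, arXiv:2612.11494.
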